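\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\MinFB}{\textup{\textsc{MinFB}}}
\newcommand{\WMinFB}{\textup{\textsc{Weighted MinFB}}}
\newcommand{\GridFB}{\textup{\textsc{Grid MinFB}}}
\newcommand{\tw}{\operatorname{\mathsf{tw}}}
\newcommand{\pw}{\operatorname{\mathsf{pw}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\problemdef}[3]{%
  \begin{center}\fbox{\parbox{.92\textwidth}{\textsc{#1}
  \begin{description}\item[Input:] #2 \item[Task:] #3\end{description}}}\end{center}}

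\title{Feasibility Blockers for Linear Systems\\ of Bounded Conflict Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A feasibility blocker of a linear system $Ax\le b$ is a set of rows whose deletion makes the system solvable.
B\'erczi, G\"oke, Mendoza-Cadena and Mnich classified the parameterized complexity of finding a blocker of size at most $k$ for difference constraints.
They left two cases open, both with right-hand sides in $\{-1,0,1\}$: the parameters $w_-$ and $k+w_+$, where $w_-$ and $w_+$ count the negative and positive right-hand sides.

We show that both cases are fixed-parameter tractable.
This follows from a more general theorem, which allows rows $\pm x_u\pm x_v\le b_i$, arbitrary integer right-hand sides, and deletion costs.
It gives fixed-parameter algorithms for $k+\rho$ and for treewidth plus $\rho$, where the \emph{conflict radius} $\rho$ measures how far apart the minimal infeasible subsystems lie.
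In the two open cases $\rho\le\min\{w_+,2w_-\}$.
Tractability for $k+\rho$ is lost if a coefficient $2$ or a third variable per row is allowed, unless $\mathsf{FPT}=\mathsf{W}[1]$.

We also answer the question of the same authors about pathwidth at most $5$.
For difference constraints, $\mathsf{NP}$-hardness begins at pathwidth $2$, or at pathwidth $3$ if no two rows have the same left-hand side.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A linear model that is assembled from measured data may have no solution, and one then wants to know which of its inequalities are at fault.
If errors are rare, a plausible explanation is a small set of inequalities without which the model is solvable.
Chinneck's book~\cite{Chinneck} describes how such sets are computed and used in practice.

In the \textsc{Minimum Feasibility Blocker} (\MinFB) problem we are given a rational system $Ax\le b$ and an integer $k$.
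We look for a \emph{blocker} of size at most $k$, that is, a set of at most $k$ rows whose deletion leaves a system that is feasible over $\Q$.
Since $k$ is expected to be small, we would like a \emph{fixed-parameter algorithm}.
Its run time must be $f(\kappa)\cdot N^{\Oh(1)}$, where $N$ is the input length, $f$ is computable, and the parameter $\kappa$ is $k$ or some other measure of the instance; see Cygan et al.~\cite{Cygan}.

The problem is already rich for \emph{difference constraints} $x_u-x_v\le b_i$.
If we draw such a row as an arc $(u,v)$ of weight $b_i$, the blockers are the arc sets that meet all negative cycles.
When all weights are $-1$, this is \textsc{Directed Feedback Arc Set} (DFAS), and weights in $\{-1,0\}$ give \textsc{Subset DFAS}.
Both are fixed-parameter tractable in $k$, by results of Chen et al.~\cite{Chen} and Chitnis et al.~\cite{Chitnis}.

B\'erczi, G\"oke, Mendoza-Cadena and Mnich~\cite{BGMM}, extending~\cite{GMM}, showed that weights in $\{-1,0,1\}$ make the problem $\mathsf{W}[1]$-hard in $k$.
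They therefore combined $k$ with width parameters and with the numbers $w_+$ and $w_-$ of positive and negative right-hand sides.
Their classification~\cite[Table~1]{BGMM} has two open entries: the parameters $w_-$ and $k+w_+$, for weights in $\{-1,0,1\}$.
They solved both for weights in $\{-1,1\}$.
There, few negative arcs force the negative cycles to be short, and few positive arcs force the non-negative cycles to be short.
Neither argument survives the presence of zero-weight arcs.
They also proved $\mathsf{NP}$-hardness at pathwidth $6$, and asked what happens at pathwidth at most $5$.
We answer these three questions.

\subsection{Related Work}
Dabrowski, Jonsson, Ordyniak and Osipov~\cite{DJOO} determined which sets of simple temporal relations admit a fixed-parameter algorithm for the parameter $k$ alone.
Together with de Vlas~\cite{DJOOV}, they extended this to binary disjunctive temporal relations.
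These classifications restrict which relations may occur.
In the open cases above, the set of relations is a hard one, and what is restricted is the number of occurrences of one of them.
Fichte et al.~\cite{Fichte} studied simple temporal constraints under structural parameters and the largest absolute value of a right-hand side.
Among other results, they gave a pseudo-polynomial algorithm for every fixed treewidth.
For \emph{equations} with two variables each, deleting $k$ of them to reach feasibility over $\Q$ is fixed-parameter tractable for arbitrary coefficients~\cite{DJOOW}.
The question of a polynomial compression for DFAS, also raised in~\cite{BGMM}, was recently answered by Koana and Kumabe~\cite{KK} and by Kundu et al.~\cite{Kundu}: there is none unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$.

Our main tool is an algorithm of Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{FA3} for Boolean constraint deletion, which rests on their flow-augmentation technique~\cite{FA1}.
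The applications closest to ours are those of Kim et al.~\cite{KMPSW} to weighted \textsc{Subset DFAS}, and of Osipov, Pilipczuk and Wahlstr\"om~\cite{OPW} to constraints $x<y$, $x=y$ and $x\ne y$.
We borrow their scheme in the form given in~\cite{OPW}.
It uses iterative compression~\cite{RSV} to obtain a few distinguished variables, guesses their order, and describes the position of every other variable relative to them by Boolean variables.
The constraints in those papers express only order.
Ours also bound distances, and a long path of positive arcs can move arbitrarily far from all distinguished variables.
The new steps here are a condition under which a bounded number of positions still suffices, and a method for finding these positions.

\subsection{Our Results}
We call $Ax\le b$ a \emph{unit system} if each row of $A$ has one or two non-zero entries, all in $\{-1,1\}$.
Such rows are also known as UTVPI or octagonal constraints, and they include difference constraints.
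We write $a_i$ for the $i$-th row of $A$.

\begin{definition}
\label{def:radius}
A \emph{conflict} of $Ax\le b$ is an inclusion-wise minimal infeasible set $I$ of rows.
Its \emph{hole} is
\[
  H_I=\{z\in\R^n : a_iz\ge b_i\text{ for all }i\in I\}.
\]
Let $K_r$ be the set of points of $\R^n$ that are within $\ell_\infty$-distance $r$ of every hole.
The \emph{conflict radius} $\rho$ is the least integer $r\ge0$ with $K_r\ne\emptyset$.
\end{definition}

For example, the rows $x\le0$, $x\ge1$, $x\le10$, $x\ge11$ have the holes $[0,1]$, $[0,11]$ and $[10,11]$, so $\rho=5$.
If $b\le0$, the origin lies in every hole.
Hence all instances of DFAS and \textsc{Subset DFAS} have $\rho=0$.
Unlike $w_+$ and $w_-$, the radius is invariant under translation of the variables, and it ignores rows that belong to no conflict.

Our main result (Theorem~\ref{thm:main}) is that \emph{on unit systems with integer right-hand sides, \MinFB{} is fixed-parameter tractable for the parameter $k+\rho$, and also for treewidth plus $\rho$}.
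Rows may have deletion costs, and the algorithm is given neither $\rho$ nor a point of $K_\rho$.

For right-hand sides in $\{-1,0,1\}$ we show that $\rho\le\min\{w_+,2w_-\}$.
This settles both open entries of~\cite{BGMM}.
It also follows that \MinFB{} on unit systems with integer right-hand sides is fixed-parameter tractable in the single parameter
\[
  \sigma=\min_{x\in\R^n}\sum_i\max\{a_ix-b_i,0\},
\]
the least total violation, which is computed by one linear program.
Table~\ref{tab:results} compares our results with the earlier ones.
In the cases already solved in~\cite{BGMM}, we do not improve the run times.

\begin{table}[t]
\centering\small
\caption{Complexity of \MinFB. The earlier results concern difference constraints. The new fixed-parameter algorithms (FPT) apply to all unit systems. The last two lines concern difference constraints.\label{tab:results}}
\medskip
\begin{tabular}{llll}
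\toprule
Parameter & Entries of $b$ & B\'erczi et al.~\cite{BGMM} & This paper\\
\midrule
$w_-$ & $\{-1,0,1\}$ & open & FPT (Cor.~\ref{cor:open})\\
$k+w_+$ & $\{-1,0,1\}$ & open & FPT (Cor.~\ref{cor:open})\\
$k+\rho$ & $\Z$ & special cases & FPT (Thm.~\ref{thm:main})\\
$\tw+\rho$ & $\Z$ & special cases & FPT (Thm.~\ref{thm:main})\\
$\sigma$ & $\Z$ & -- & FPT (Thm.~\ref{thm:norms})\\
\midrule
$\pw$ & $\Z$ & $\mathsf{NP}$-hard at $6$ & $\mathsf P$ at $1$, $\mathsf{NP}$-hard at $2$\\
$\pw$, no parallel rows & $\Z$ & $\mathsf{NP}$-hard at $6$ & $\mathsf P$ at $2$, $\mathsf{NP}$-hard at $3$\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes notation and states the results that we use.
Section~\ref{sec:alg} contains the algorithms.
Section~\ref{sec:hard} proves $\mathsf{NP}$-hardness for small pathwidth, and shows that the algorithm for $k+\rho$ does not extend to a coefficient $2$ or to three variables per row.

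\section{Preliminaries}
\label{sec:prelim}
A system has $m$ rows and $n$ variables.
For rational data, feasibility over $\Q$ and over $\R$ coincide, so we use real points freely.
We write $\alpha^+=\max\{\alpha,0\}$ and $\alpha^-=(-\alpha)^+$, and apply this to vectors entrywise.
We solve the following version of the problem with costs.

\problemdef{Weighted MinFB}
{A system $Ax\le b$, costs $c_1,\dots,c_m\in\Z_{>0}$, and integers $k,\gamma\ge0$.}
{Find a blocker $S$ with $|S|\le k$ and $\sum_{i\in S}c_i\le\gamma$, or report that there is none.}

A set of rows is \emph{admissible} if it obeys these two bounds.
We may assume $k\le m$.
Unit costs and $\gamma=k$ give \MinFB.
Note that a set of rows is a blocker exactly if it meets every conflict.

\paragraph{Unit systems and literal graphs.}
A \emph{literal} is one of the linear functions $\pm x_1,\dots,\pm x_n$.
The set of literals is denoted by $L$, and $\ell(z)$ is the value of the literal $\ell$ at the point $z$.
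We write each row of a unit system as $\ell+\ell'\le\beta$ with $\ell,\ell'\in L$.
A row with two variables has $\beta=b_i$, and a row $\ell\le b_i$ is written as $\ell+\ell\le2b_i$.

The \emph{literal graph} is a directed multigraph on $L$.
The row $\ell+\ell'\le\beta$ contributes the arcs $(\ell,-\ell')$ and $(\ell',-\ell)$, each of weight $\beta$; if $\ell=\ell'$, we keep only one of these two equal arcs.
Thus an arc $(p,q)$ of weight $\beta$ stands for the inequality $p-q\le\beta$, and the arcs of row $i$ have total weight $2b_i$.
This construction is standard, see Min\'e~\cite{Mine}.
We prove the form of its basic property that we need.

\begin{lemma}
\label{lem:literal}
A unit system with real right-hand side $b$ is feasible if and only if its literal graph has no negative cycle.
In that case it has a solution $z$ with $\|z\|_\infty\le\|b^-\|_1$, and $z$ can be taken half-integral if $b$ is integral.
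\end{lemma}
\begin{proof}
If the system is feasible, summing the inequalities along a cycle shows that its weight is non-negative.
Suppose conversely that there is no negative cycle.
Let $\pi(p)$ be the least weight of a path starting at $p$, where the empty path is allowed.
Then $-2\|b^-\|_1\le\pi(p)\le0$, and $\pi(p)-\pi(q)\le\beta$ for every arc $(p,q)$ of weight $\beta$.
Define $z$ by $\ell(z)=\frac12(\pi(\ell)-\pi(-\ell))$ for $\ell\in L$.
For a row $\ell+\ell'\le\beta$ we get
\[
  \ell(z)+\ell'(z)=\tfrac12\bigl(\pi(\ell)-\pi(-\ell')\bigr)+\tfrac12\bigl(\pi(\ell')-\pi(-\ell)\bigr)\le\beta .
\]
The bound on $z$ follows from the range of $\pi$, and $\pi$ is integral if $b$ is.
\end{proof}

By Lemma~\ref{lem:literal}, the arcs of a conflict $I$ contain a negative cycle.
As $I$ is minimal, this cycle uses an arc of \emph{every} row of $I$.
We call it a \emph{cycle of $I$}.

\paragraph{Treewidth and pathwidth.}
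The \emph{primal graph} $G$ of a system is the simple undirected graph on the variables in which two variables are adjacent if they occur in a common row.
We write $\tw$ and $\pw$ for its treewidth and pathwidth; see~\cite{Cygan} for definitions.
For difference constraints these are the parameters used in~\cite[Table~1]{BGMM}.
A nice tree decomposition of width at most $2\tw+1$ can be computed in time $2^{\Oh(\tw)}n^{\Oh(1)}$~\cite{Korhonen,Cygan}.
Two rows are \emph{parallel} if they have the same left-hand side.

\paragraph{Boolean constraints.}
A Boolean relation is \emph{bijunctive} if it is a conjunction of clauses with at most two variables.
Its \emph{Gaifman graph} joins two coordinates if some pair of values for them occurs in no tuple of the relation.
A graph is \emph{$2K_2$-free} if no four vertices induce exactly two disjoint edges.
The next result is Theorem~1.2 of~\cite{FA3}, with the uniformity in the arity that is noted there.

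\begin{proposition}[Kim, Kratsch, Pilipczuk and Wahlstr\"om~\cite{FA3}]
\label{prop:boolean}
Consider Boolean constraints with positive integer costs, whose relations are bijunctive, have arity at most $d$, and have $2K_2$-free Gaifman graphs.
In time $f(k+d)\cdot N^{\Oh(1)}$, for a computable function $f$, one can decide whether some assignment violates at most $k$ constraints, of total cost at most $\gamma$.
\end{proposition}

We use two kinds of constraints.
A \emph{hard clause} has at most two variables and cost $\gamma+1$, so it must be satisfied.
A \emph{staircase constraint} has the form
\[
  \bigwedge_{(i,j)\in E}(\neg P_i\vee\neg Q_j),
\]
where the sets $\{j:(i,j)\in E\}$ are totally ordered by inclusion.
Its Gaifman graph is the bipartite graph with edge set $E$: any values for a non-adjacent pair extend to a satisfying assignment by setting everything else to false.
This graph is $2K_2$-free, because $(i,j),(i',j')\in E$ implies $(i,j')\in E$ or $(i',j)\in E$.
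So Proposition~\ref{prop:boolean} applies to both kinds.
A variable may occur several times in a constraint, since each occurrence can be replaced by a private copy that is tied to the original by two hard clauses.
By fixing variables one at a time with hard clauses, we can also find the assignment.

\paragraph{The ellipsoid method.}
We need the following version for polyhedra with many inequalities.

\begin{proposition}[{Gr\"otschel, Lov\'asz and Schrijver~\cite[Section~6.4]{GLS}}]
\label{prop:ellipsoid}
Let $K\subseteq\R^n$ be defined by rational inequalities, each of encoding length at most $\varphi$.
Suppose that an oracle, given $x\in\Q^n$, either confirms $x\in K$ or returns a defining inequality that $x$ violates.
Given $n$, $\varphi$ and the oracle, one can find a rational point of $K$ or conclude that $K=\emptyset$.
The run time, the number of queries and their lengths are polynomial in $n+\varphi$.
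\end{proposition}

\section{Algorithms for Minimum Feasibility Blockers}
\label{sec:alg}
We first bound the conflict radius in terms of the right-hand side.
Next we show how to hit all conflicts whose holes contain a point of a given grid.
We then obtain the main theorem by searching for a position of the grid at which this destroys all conflicts.

\subsection{Right-Hand Sides and the Conflict Radius}
Holes are known to be non-empty; their geometry is described by Amaldi, Pfetsch and Trotter~\cite{APT}.
For unit systems we can also say where they lie.

\begin{lemma}
\label{lem:holes}
Let $I$ be a conflict of a unit system and let $x\in\R^n$.
Put
\[
  s=\sum_{i\in I}(b_i-a_ix)^+\qquad\text{and}\qquad v=\sum_{i\in I}(a_ix-b_i)^+ .
\]
Then $H_I$ contains a point within $\ell_\infty$-distance $s$ of $x$, and $s<2v$.
\end{lemma}
\begin{proof}
After a translation we may assume $x=0$.
By Farkas' lemma there is a vector $y\ge0$ supported on $I$ with $y^\top A=0$ and $y^\top b<0$.
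If $H_I$ were empty, there would also be a vector $y'\ge0$ supported on $I$ with $y'^\top A=0$ and $y'^\top b>0$.
Take the largest $\mu\ge0$ with $y-\mu y'\ge0$.
Then $y-\mu y'$ certifies that a proper subset of $I$ is infeasible, a contradiction.
So the unit system $-a_iz\le-b_i$, $i\in I$, is feasible.
By Lemma~\ref{lem:literal} it has a solution with $\|z\|_\infty\le s$.

Each row $i\in I$ contributes $b_i$ or $2b_i$ to the weight of a cycle of $I$.
This weight is therefore at least $s-2v$, and it is negative.
\end{proof}

Taking for $x$ the origin or a point of least total violation, we obtain the following bounds.

\begin{corollary}
\label{cor:bounds}
A unit system with $b\in\Z^m$ satisfies $\rho\le\|b^+\|_1$ and $\rho\le\lceil2\sigma\rceil\le2\|b^-\|_1$.
\end{corollary}

\subsection{Algorithm for a Fixed Grid and Bounded Solution Size}
Let $\Lambda\subseteq\Q$ be finite and non-empty, with $\Lambda=-\Lambda$.
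A conflict $I$ is \emph{visible} if $H_I\cap\Lambda^n\ne\emptyset$.
We relax \WMinFB{} as follows.

\problemdef{Grid MinFB}
{An instance of \WMinFB{} on a unit system, and a set $\Lambda$ as above.}
{Find an admissible set that meets every visible conflict, or correctly report that there is no admissible blocker.}

On some inputs both answers are correct, and then either may be given.
Only the holes are required to meet the grid.
The solutions of the repaired system may need many distinct values, as they do for DFAS.

\begin{lemma}
\label{lem:compression}
Suppose that an instance of \GridFB{} comes with a set $T$ of at most $k+1$ variables, such that every visible conflict involves a variable of $T$.
Then it can be solved in time $f(k+|\Lambda|)\cdot N^{\Oh(1)}$ for a computable function $f$.
\end{lemma}
\begin{proof}
Let $\Delta=\{\lambda+\lambda':\lambda,\lambda'\in\Lambda\}$, so that $\Delta=-\Delta$ and $0\in\Delta$.
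Let $L_T$ be the set of literals of the variables in $T$.
A \emph{threshold} is an affine function on $\R^T$ of the form
\[
  \theta(\xi)=t(\xi)+\delta\qquad\text{with }t\in L_T\text{ and }\delta\in\Delta .
\]
For $\delta=0$ we denote it by $\theta_t$.
The set $\Theta$ of thresholds satisfies $\Theta=-\Theta$ and $|\Theta|\le2(k+1)|\Lambda|^2$.

Fix $\xi\in\R^T$, which is a guess for the values of the variables in $T$.
We define a Boolean instance $\Phi_\xi$.
For all $\ell\in L$ and $\theta\in\Theta$ it has two variables, written $[\ell\ge\theta]$ and $[\ell>\theta]$.
Its hard clauses are
\begin{align}
  &[\ell\ge\theta]\vee[-\ell>-\theta] &&\text{for }\ell\in L,\ \theta\in\Theta,\label{eq:cover}\\
  &[t\ge\theta_t]\quad\text{and}\quad\neg[t>\theta_t] &&\text{for }t\in L_T.\label{eq:pin}
\end{align}
Consider row $i$, written as $\ell+\ell'\le\beta$, and let $\rhd,\rhd'\in\{\ge,>\}$.
The variables $[\ell\rhd\theta]$ and $[\ell'\rhd'\theta']$ \emph{clash in row $i$} if both of the following hold:
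\begin{enumerate}
\item[(i)] there is a $\delta\in\Delta$ with $\beta\le\delta\le\theta(\xi)+\theta'(\xi)$;
\item[(ii)] $\beta<\theta(\xi)+\theta'(\xi)$, or at least one of $\rhd,\rhd'$ is $>$.
\end{enumerate}
For each row $i$ we add a single constraint $R_i$ of cost $c_i$.
It states that no pair that clashes in row $i$ has both of its members true.

Order the variables $[\ell\rhd\theta]$ by the value $\theta(\xi)$, with $\ge$ before $>$ when the values are equal, and arbitrarily otherwise.
Conditions (i) and (ii) are preserved when we pass to a later variable.
Hence $R_i$ is a staircase constraint, of arity at most $4|\Theta|$.

\begin{claim}
\label{cl:complete}
Let $x$ satisfy all rows outside a set $S$, and let $\xi=x|_T$.
Then some assignment satisfies the hard clauses of $\Phi_\xi$ and all $R_i$ with $i\notin S$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:complete}]
Set $[\ell\rhd\theta]$ to true exactly if $\ell(x)\rhd\theta(\xi)$.
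Then \eqref{eq:cover} and \eqref{eq:pin} hold.
If two true variables clash in row $i$, then $\ell(x)+\ell'(x)\ge\theta(\xi)+\theta'(\xi)\ge\beta$ by (i).
By (ii), one of these inequalities is strict.
So $x$ violates row $i$, and $i\in S$.
\end{proof}

\begin{claim}
\label{cl:sound}
For any $\xi$ and any assignment satisfying the hard clauses of $\Phi_\xi$, the set $S=\{i:R_i\text{ is violated}\}$ meets every visible conflict.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:sound}]
Suppose that $I$ is a conflict disjoint from $S$, and that $z\in H_I\cap\Lambda^n$.
A cycle of $I$ uses every row of $I$, so it visits a literal $t\in L_T$.
Write the cycle as $t=\ell_0,\ell_1,\dots,\ell_q=t$.
Its $j$-th arc comes from a row $\ell_{j-1}+(-\ell_j)\le\beta_j$ of $I$, and $\sum_j\beta_j<0$.
Define
\[
  \eta_j=\theta_t+\bigl(\ell_j(z)-t(z)\bigr)\qquad\text{for }j=0,\dots,q .
\]
These are thresholds because $z\in\Lambda^n$, and $\eta_0=\eta_q=\theta_t$.
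For $j\ge1$, the number
\[
  \delta_j=\eta_{j-1}(\xi)-\eta_j(\xi)=\ell_{j-1}(z)-\ell_j(z)
\]
lies in $\Delta$, and $\delta_j\ge\beta_j$ because $z\in H_I$.
So (i) holds for the thresholds $\eta_{j-1}$ and $-\eta_j$ in the row of the $j$-th arc.
The constraint of that row is satisfied.
This gives three implications.
\begin{enumerate}
\item[(a)] If $[\ell_{j-1}\ge\eta_{j-1}]$ is true, then $[-\ell_j>-\eta_j]$ is false, so $[\ell_j\ge\eta_j]$ is true.
\item[(b)] If $[\ell_{j-1}\ge\eta_{j-1}]$ is true and $\delta_j>\beta_j$, then $[-\ell_j\ge-\eta_j]$ is false, so $[\ell_j>\eta_j]$ is true.
\item[(c)] If $[\ell_{j-1}>\eta_{j-1}]$ is true, then $[-\ell_j\ge-\eta_j]$ is false, so $[\ell_j>\eta_j]$ is true.
\end{enumerate}
In each of them, the first step uses a clash and the second uses \eqref{eq:cover}.

By \eqref{eq:pin} and (a), all variables $[\ell_j\ge\eta_j]$ are true.
Since $\sum_j\delta_j=0>\sum_j\beta_j$, some index $j$ has $\delta_j>\beta_j$.
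We apply (b) at this index and (c) at all later ones.
This shows that $[t>\theta_t]$ is true, contradicting \eqref{eq:pin}.
\end{proof}

It remains to enumerate the guesses.
The \emph{type} of $\xi$ is the list of signs of the numbers $\theta(\xi)+\theta'(\xi)-\delta$, for $\theta,\theta'\in\Theta$ and $\delta\in\Delta$.
For each row, the type determines which $\delta$ satisfy (i).
For such a $\delta$, the inequality in (ii) holds exactly if $\beta<\delta$ or $\delta<\theta(\xi)+\theta'(\xi)$.
Thus $\Phi_\xi$ depends only on the type of $\xi$.

There are at most $3^{|\Theta|^2|\Delta|}$ lists of signs.
For each, we use linear programming to find a rational $\xi$ of this type if there is one, and we apply Proposition~\ref{prop:boolean} to $\Phi_\xi$ with the bounds $k$ and $\gamma$.
If some call succeeds, we return the set $S$ of Claim~\ref{cl:sound}, which is admissible.
If none succeeds, Claim~\ref{cl:complete} shows that there is no admissible blocker.
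\end{proof}

Iterative compression now supplies the set $T$.

\begin{lemma}
\label{lem:gridk}
\GridFB{} can be solved in time $f(k+|\Lambda|)\cdot N^{\Oh(1)}$ for a computable function~$f$.
\end{lemma}
\begin{proof}
For $j=0,\dots,m$ we compute an admissible set $S_j\subseteq\{1,\dots,j\}$ that meets every visible conflict contained in the first $j$ rows.
Let $S_0=\emptyset$.
Given $S_{j-1}$, form $T$ by taking one variable from each row in $S_{j-1}\cup\{j\}$.
Every visible conflict within the first $j$ rows contains one of these at most $k+1$ rows.
So Lemma~\ref{lem:compression} applies to the first $j$ rows.
It either returns $S_j$ or shows that these rows have no admissible blocker.
In the latter case the whole system has none.
\end{proof}

\subsection{Dynamic Program for a Fixed Grid and Bounded Treewidth}
For bounded treewidth we turn \GridFB{} into an ordering problem.
We solve that problem by storing an order for each bag, as in the dynamic programs of Bonamy et al.~\cite{Bonamy} and B\'erczi et al.~\cite{BGMM}.

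\begin{lemma}
\label{lem:gridtw}
\GridFB{} can be solved in time $2^{\Oh(s\log s)}N^{\Oh(1)}$, where $s=2(\tw+1)|\Lambda|$.
\end{lemma}
\begin{proof}
We say that a total preorder $\preceq$ on $L\times\Lambda$ \emph{respects} row $i$ if, for each arc $(p,q)$ of this row with weight $\beta$, and all $\lambda,\lambda'\in\Lambda$,
\[
  \lambda-\lambda'\ge\beta\ \Longrightarrow\ (p,\lambda)\preceq(q,\lambda'),
  \qquad
  \lambda-\lambda'>\beta\ \Longrightarrow\ (p,\lambda)\prec(q,\lambda').
\]
Otherwise it \emph{breaks} the row.

Given a point $x$, order the pairs $(\ell,\lambda)$ by the value $\ell(x)-\lambda$.
This preorder respects every row that $x$ satisfies, because for an arc of such a row
\[
  (p(x)-\lambda)-(q(x)-\lambda')\le\beta-(\lambda-\lambda').
\]
So if there is an admissible blocker, some total preorder breaks an admissible set of rows.

Next let $I$ be a conflict with $z\in H_I\cap\Lambda^n$, and let $\ell_0,\dots,\ell_q=\ell_0$ be a cycle of $I$ with arc weights $\beta_1,\dots,\beta_q$.
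Then $\ell_{j-1}(z)-\ell_j(z)\ge\beta_j$ for all $j$.
As the cycle is negative, one of these inequalities is strict.
If a preorder respected all rows of $I$, the closed sequence of pairs $(\ell_j,\ell_j(z))$ would be non-decreasing with a strict step, which is impossible.
So the rows broken by any total preorder meet all visible conflicts.

It therefore suffices to find a total preorder that breaks an admissible set, or to show that there is none.
Take a nice tree decomposition of $G$ of width at most $2\tw+1$.
For a node $u$, let $B_u$ be its bag and $V_u$ the union of the bags in its subtree.
Assign each row to one node whose bag contains its variables.
For a set $X$ of variables, let $U(X)$ consist of the pairs $(\ell,\lambda)$ in which $\ell$ is a literal of a variable in $X$.

The table has an entry $D[u,\preceq,j]$ for each node $u$, each total preorder $\preceq$ on $U(B_u)$, and each $j\le k$.
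Consider the extensions of $\preceq$ to $U(V_u)$ that break exactly $j$ of the rows assigned to the subtree of $u$.
The entry is the least total cost of these $j$ rows over all such extensions, or $\infty$ if there is no such extension.

To compute it, let $j_0$ and $\gamma_0$ be the number and the total cost of the rows assigned to $u$ that $\preceq$ breaks.
For each of the at most two children $u'$, choose an entry $D[u',\preceq',j']$ such that $\preceq'$ and $\preceq$ agree on $U(B_u\cap B_{u'})$.
The chosen values $j'$ must sum to $j-j_0$.
Then $D[u,\preceq,j]$ is $\gamma_0$ plus the least possible sum of the chosen entries.

One direction of this recurrence follows by restricting preorders.
For the other, note that $V_{u'}$ meets $B_u$ and the subtree of the other child only in $B_u\cap B_{u'}$.
Moreover, two total preorders on finite sets that agree on the intersection have a common extension.
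Indeed, represent both by real-valued functions, and compose one of them with an increasing bijection of $\R$ so that the functions agree on the intersection.

Each set $U(B_u)$ has at most $2s$ elements, and hence at most $(2s)^{2s}$ total preorders.
This gives the run time.
The required preorder exists exactly if some entry at the root is at most $\gamma$, and we recover the broken rows by backtracking.
\end{proof}

\subsection{Algorithm for Bounded Conflict Radius}
If we knew a point of $K_\rho$, we could centre a grid near it and make all conflicts visible.
We have no efficient test for membership in $K_\rho$, but we can do without one.
Trying a point will either solve the instance or yield an inequality that separates the point from $K_\rho$.
This way of using the ellipsoid method is known as round-or-cut; see Carr et al.~\cite{Carr}.

Fix a unit system with $b\in\Z^m$ and an integer $r\ge0$.
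A point $x$ is within distance $r$ of the hole $H_I$ exactly if the following unit system in the variables $z$ is feasible:
\begin{equation}
\label{eq:box}
  -a_iz\le-b_i\quad(i\in I),\qquad \ell(z)\le\ell(x)+r\quad(\ell\in L).
\end{equation}
In the literal graph of \eqref{eq:box}, only the weights depend on $x$.
The weight of a cycle $C$ is an affine function $g_{I,C}(x)$.
Its linear coefficients lie in $\{-2,0,2\}$, and its constant term is an integer of absolute value at most $2\|b\|_1+4nr$.
By Lemma~\ref{lem:literal},
\begin{equation}
\label{eq:K}
  K_r=\{x\in\R^n: g_{I,C}(x)\ge0\text{ for all conflicts }I\text{ and all such cycles }C\}.
\end{equation}
So $K_r$ is a polyhedron, and each inequality in \eqref{eq:K} has encoding length polynomial in $N+\log(r+1)$.

\begin{lemma}
\label{lem:test}
Let $x\in\Q^n$.
With one call to \GridFB{} with $|\Lambda|=4r+5$, and polynomial additional time, we can either solve the \WMinFB{} instance or find an inequality of \eqref{eq:K} that $x$ violates.
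The call uses the same matrix, costs and bounds $k,\gamma$ as the instance.
\end{lemma}
\begin{proof}
Round $x$ to a nearest point $p\in\Z^n$, and let $\Lambda=\frac12\Z\cap[-r-1,r+1]$.
The translated system $Ay\le b-Ap$ has the same conflicts and blockers as $Ax\le b$, and its holes are the sets $H_I-p$.
We solve \GridFB{} for the translated system.
If the call reports that there is no admissible blocker, or if it returns a blocker, we are done.

Otherwise it returns a set $S$ whose deletion leaves an infeasible system.
By deleting further rows as long as infeasibility is preserved, we find a conflict $I$ disjoint from $S$.
This conflict is not visible in the translated system.

Suppose that \eqref{eq:box} had a solution $z$.
Then $y=z-p$ would solve
\[
  -a_iy\le a_ip-b_i\quad(i\in I),\qquad \ell(y)\le r+1\quad(\ell\in L).
\]
This is a unit system with integer right-hand sides, so by Lemma~\ref{lem:literal} it would have a half-integral solution.
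Such a solution lies in $(H_I-p)\cap\Lambda^n$, which is empty.
Hence \eqref{eq:box} is infeasible.
We find a negative cycle $C$ in its literal graph and return the inequality $g_{I,C}\ge0$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
On unit systems with $b\in\Z^m$, \WMinFB{} can be solved
\begin{enumerate}
\item[(a)] in time $f(k+\rho)\cdot N^{\Oh(1)}$ for a computable function $f$, and
\item[(b)] in time $2^{\Oh(s\log s)}\cdot N^{\Oh(1)}$, where $s=(\tw+1)(\rho+2)$.
\end{enumerate}
Neither algorithm needs $\rho$ as part of its input.
\end{theorem}
\begin{proof}
For $r=0,1,2,\dots$ we run the algorithm of Proposition~\ref{prop:ellipsoid} on the polyhedron \eqref{eq:K}.
We answer each query by Lemma~\ref{lem:test}, and stop altogether as soon as that lemma solves the instance.
Until then, every answer is a violated defining inequality, and thus a correct answer of a separation oracle.

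If the ellipsoid algorithm runs to its end, it therefore either concludes that $K_r=\emptyset$ or outputs a point $x\in K_r$.
In the first case we continue with $r+1$.
In the second case we apply Lemma~\ref{lem:test} to $x$.
Since $x$ violates no inequality of \eqref{eq:K}, this solves the instance.

Every answer is correct by Lemma~\ref{lem:test}.
As $K_\rho\ne\emptyset$, we stop at some $r\le\rho$.
Altogether we make $(N+\rho)^{\Oh(1)}$ calls to \GridFB.
Each has length $(N+\rho)^{\Oh(1)}$, the original primal graph and value of $k$, and $|\Lambda|\le4\rho+5$.
Now (a) follows from Lemma~\ref{lem:gridk}, and (b) from Lemma~\ref{lem:gridtw}.
\end{proof}

\subsection{Algorithms for Few Positive or Few Negative Right-Hand Sides}
To remove $k$ from the parameter, we bound the size of a smallest blocker by the total violation.

\begin{lemma}
\label{lem:sigma}
A unit system with $b\in\Z^m$ has a blocker of size at most $2\sigma$.
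\end{lemma}
\begin{proof}
Let $x$ have total violation $\sigma$.
Choose $\tau\in[0,1)$ uniformly at random, and put $\pi(\ell)=\lfloor\ell(x)+\tau\rfloor$ for $\ell\in L$.
Call an arc $(p,q)$ of weight $\beta$ \emph{bad} if $\pi(p)-\pi(q)>\beta$.
Since $\beta$ is an integer, this means $\lfloor p(x)+\tau\rfloor>\lfloor q(x)+\beta+\tau\rfloor$, which has probability at most $(p(x)-q(x)-\beta)^+$.
Over the arcs of row $i$, these bounds sum to $2(a_ix-b_i)^+$.
So for some $\tau$ there are at most $2\sigma$ bad arcs.
Delete their rows.
Summing $\pi(p)-\pi(q)\le\beta$ along any remaining cycle shows that it is non-negative, and Lemma~\ref{lem:literal} applies.
\end{proof}

\begin{theorem}
\label{thm:norms}
On unit systems with $b\in\Z^m$, \WMinFB{} is fixed-parameter tractable for each of the parameters $k+\|b^+\|_1$, $k+\sigma$, $\tw+\|b^+\|_1$ and $\tw+\sigma$.
On the same systems, \MinFB{} is fixed-parameter tractable for the parameter $\sigma$ alone, and hence for $\|b^-\|_1$ alone.
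\end{theorem}
\begin{proof}
The first statement combines Theorem~\ref{thm:main} with Corollary~\ref{cor:bounds}.
For the second, compute $\sigma$ by linear programming.
By Lemma~\ref{lem:sigma} we may replace $k$ by $\min\{k,\lfloor2\sigma\rfloor\}$, and then $k+\sigma\le3\sigma$.
Finally, $\sigma\le\|b^-\|_1$ because $\|b^-\|_1$ is the total violation of the origin.
\end{proof}

The parameter $k+\|b^+\|_1$ restricts neither the number nor the magnitude of the negative right-hand sides.
Likewise, $\|b^-\|_1$ leaves the positive ones unrestricted.
For $b\in\{-1,0,1\}^m$ we have $\|b^+\|_1=w_+$ and $\|b^-\|_1=w_-$, which resolves the two open cases of~\cite{BGMM}.

\begin{corollary}
\label{cor:open}
For difference constraints with right-hand sides in $\{-1,0,1\}$, \MinFB{} is fixed-parameter tractable for the parameter $w_-$ and for the parameter $k+w_+$.
The same holds for all unit systems with these right-hand sides.
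\end{corollary}

These two cases do not need the ellipsoid method.
By Lemma~\ref{lem:holes} the origin lies in $K_r$ for $r=\min\{w_+,2w_-\}$, so one application of Lemma~\ref{lem:test} suffices.

\subsection{Algorithm for Pathwidth at Most Two}
We now turn to the question about pathwidth.
Here the right-hand sides are unrestricted.

\begin{theorem}
\label{thm:poly}
\MinFB{} for difference constraints can be solved in polynomial time if the primal graph $G$ is a forest.
The same holds if $\pw\le2$ and there are no parallel rows.
\end{theorem}
\begin{proof}
We draw each row $x_u-x_v\le b_i$ as an arc $(u,v)$ of weight $b_i$, and look for a smallest arc set that meets all negative cycles.

If $G$ is a forest, every directed cycle has length two, so each edge $uv$ of $G$ can be treated separately.
Its rows are upper and lower bounds on the single number $x_u-x_v$.
Any non-empty feasible set of these rows is satisfied when this number equals one of the bounds.
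We try all of them.

Now let $\pw\le2$ and $n\ge2$.
Pathwidth equals the vertex separation number~\cite{Kinnersley}.
So there is an order $v_1,\dots,v_n$ such that, for each $j$, at most two of $v_1,\dots,v_j$ have a neighbour among $v_{j+1},\dots,v_n$.
It can be found in polynomial time~\cite{Bodlaender}.
Let $B_2=\{v_1,v_2\}$.
For $j\ge3$, choose a two-element set $B_j\subseteq B_{j-1}\cup\{v_j\}$ that contains those at most two vertices; this is possible by induction.
Then all earlier neighbours of $v_j$ lie in $B_{j-1}$.

Let $G_j=G[\{v_1,\dots,v_j\}]$.
We claim that $G_j$ has at most $j-1$ paths between the two vertices of $B_j$.
This is clear for $j=2$.
Let $j\ge3$ and $B_{j-1}=\{u,v\}$.
If $B_j=\{u,v\}$, the only possible new path is $u,v_j,v$.
Otherwise, say, $B_j=\{v,v_j\}$.
Then a path from $v$ to $v_j$ is either a single edge, or a path from $v$ to $u$ in $G_{j-1}$ followed by the edge $uv_j$.
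In both cases the count grows by at most one, which proves the claim.

Let $F_j$ be the weighted digraph induced on $v_1,\dots,v_j$, and let $X$ be an arc set such that $F_j-X$ has no negative cycle.
The \emph{profile} of $X$ is the pair of distances in $F_j-X$ between the vertices of $B_j$, one for each direction.
As there are no parallel arcs, each path of $G_j$ gives at most one directed path in each direction.
Counting the value $\infty$, there are thus at most $j^2$ profiles.
We store a smallest set $X$ for each profile, starting with exhaustive search for $j=2$.

For $j\ge3$, write an arc set of $F_j$ as $X'\cup Y$, where $X'$ lies in $F_{j-1}$ and $Y$ is a subset of the at most four arcs between $v_j$ and $B_{j-1}$.
We need only consider sets $X'$ for which $F_{j-1}-X'$ has no negative cycle.
Replace $F_{j-1}-X'$ by two opposite arcs on $B_{j-1}$, weighted by the profile of $X'$, and omit arcs of weight $\infty$.
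Together with the arcs at $v_j$ outside $Y$, this gives a digraph on three vertices.
Every walk in $F_j$ enters and leaves $v_j$ through $B_{j-1}$.
So the small digraph has a negative cycle exactly if $F_j-(X'\cup Y)$ has one, and otherwise the two have the same distances among $B_{j-1}\cup\{v_j\}$.

Hence $X'$ matters only through its profile and its size.
We obtain the table for $j$ by combining each stored set for $j-1$ with at most $16$ sets $Y$.
A smallest set in the table for $n$ is a minimum blocker.
\end{proof}

\section{Intractability Results}
\label{sec:hard}

\subsection{\texorpdfstring{$\mathsf{NP}$}{NP}-Hardness for Pathwidth Two and Three}
Graphs of pathwidth $1$ are forests.
The next theorem therefore shows that neither pathwidth bound given by Theorem~\ref{thm:poly} can be raised, unless $\mathsf P=\mathsf{NP}$.
Like the proof for pathwidth $6$ in~\cite{BGMM}, ours starts from \textsc{Partition}, which is $\mathsf{NP}$-hard~\cite{Karp}.

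\problemdef{Partition}
{Positive integers $p_1,\dots,p_n$ in binary.}
{Decide whether $\sum_i\varepsilon_ip_i=0$ for some $\varepsilon\in\{-1,1\}^n$.}

\begin{theorem}
\label{thm:np}
\MinFB{} for difference constraints with integer right-hand sides is $\mathsf{NP}$-hard when the primal graph is a cycle, and so for $\pw=2$.
Without parallel rows, it is $\mathsf{NP}$-hard for $\pw\le3$.
\end{theorem}
\begin{proof}
We may assume $n\ge3$.
Take variables $x_0,\dots,x_{n-1}$, and let $x_n$ denote $x_0$.
For $i=1,\dots,n$, write each of the two equations
\[
  x_i-x_{i-1}=p_i\qquad\text{and}\qquad x_i-x_{i-1}=-p_i
\]
as a pair of difference constraints.
Let $k=n$.
The primal graph is a cycle.

A point that fails an equation violates exactly one of its two rows, and every point fails at least one equation for each $i$.
So there is a blocker of size at most $n$ exactly if some point has $x_i-x_{i-1}=\varepsilon_ip_i$ for all $i$, with $\varepsilon\in\{-1,1\}^n$.
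For given signs, such a point exists exactly if $\sum_i\varepsilon_ip_i=0$.

To remove parallel rows, replace each row $x_u-x_v\le\beta$ by $x_u-y\le\beta$ and $y-x_v\le0$, with a new variable $y$.
For given $x$, we can choose $y$ to satisfy both new rows if the old row holds.
Otherwise we can satisfy one of them, but not both.
So the minimum size of a blocker is unchanged.
For each new variable $y$ between $x_{i-1}$ and $x_i$, take the bag $\{x_0,x_{i-1},x_i,y\}$.
Listed by increasing $i$, these bags form a path decomposition of width $3$.
\end{proof}

Large numbers are essential here, in view of the pseudo-polynomial algorithm of Fichte et al.~\cite{Fichte}.

\subsection{\texorpdfstring{$\mathsf{W}[1]$}{W[1]}-Hardness beyond Unit Systems}
Both parameters in Theorem~\ref{thm:main}(a) are needed.
The case $\rho=0$ contains DFAS, and the parameter $k$ alone gives a $\mathsf{W}[1]$-hard problem~\cite{BGMM}.
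Integrality of $b$ is needed too, since dividing $b$ by a large number preserves the blockers and makes $\rho\le1$.
We now show that the two conditions on the matrix cannot be dropped either.

\problemdef{Bounded Edge Directed $(s,t)$-Cut}
{A loopless digraph $F$, distinct vertices $s,t$, and integers $k,h\ge0$.}
{Decide whether deleting at most $k$ arcs can destroy all paths from $s$ to $t$ with at most $h$ arcs.}

This problem is $\mathsf{W}[1]$-hard for the parameter $k$, by Golovach and Thilikos~\cite{GT}; see also~\cite{BGMM}.

\begin{theorem}
\label{thm:w1}
\MinFB{} is $\mathsf{W}[1]$-hard for the parameter $k+w_-$, even if $b\in\{-1,0\}^m$ and hence $w_+=\rho=0$.
This holds for each of the following classes of matrices:
\begin{enumerate}
\item[(a)] at most two non-zero entries per row, all in $\{-2,-1,1,2\}$;
\item[(b)] at most three non-zero entries per row, all in $\{-1,1\}$.
\end{enumerate}
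\end{theorem}
\begin{proof}
Let $(F,s,t,k,h)$ be given.
We may assume that $h$ and $k$ are at most the numbers of vertices and arcs, respectively.
Take a variable $x_v$ for each vertex and a row $x_u-2x_v\le0$ for each arc $(u,v)$.
Take further variables $y_1,\dots,y_h$, and let $y_0$ denote $x_t$ and $y_{h+1}$ denote $x_s$.
Add $k+1$ copies of each of the rows
\begin{equation}
\label{eq:return}
  -x_s\le-1,\qquad 2y_{j-1}-y_j\le0\quad(j=1,\dots,h+1).
\end{equation}
Then $w_-=k+1$, and the matrix is as in (a).

A blocker of size at most $k$ leaves a copy of each row of \eqref{eq:return}.
So a solution of the remaining system has $x_s\ge1$ and $2^{h+1}x_t\le x_s$.
If the rows of a path from $s$ to $t$ with $q\le h$ arcs all remained, we would get $x_s\le2^qx_t\le2^{q-h-1}x_s<x_s$.
Hence the arcs whose rows lie in the blocker form the required cut.

Conversely, let $X$ be such a cut.
Let $d(v)$ be the minimum of $h+1$ and the distance from $s$ to $v$ in $F-X$.
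Then $d(s)=0$, $d(t)=h+1$, and $d(v)\le d(u)+1$ for all arcs $(u,v)\notin X$.
Therefore the values $x_v=2^{-d(v)}$ and $y_j=2^{j-h-1}$ satisfy all rows other than those of $X$.

For (b), give each variable $z$ a twin $z'$, and add $k+1$ copies of each of the rows $z-z'\le0$ and $z'-z\le0$.
Then replace every term $2z$ by $z+z'$.
Deleting $k$ rows cannot separate a variable from its twin, so the answer is unchanged, and so is $w_-$.
\end{proof}

\section{Discussion}
Corollary~\ref{cor:open} fills the two remaining entries in the classification of B\'erczi et al.~\cite{BGMM}, and Theorems~\ref{thm:poly} and~\ref{thm:np} answer their question about pathwidth.
Few positive and few negative right-hand sides turn out to help for the same reason: either condition keeps all holes close to one point.

The function $f$ in Theorem~\ref{thm:main}(a) comes from flow-augmentation and is far too large for practical use.
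For difference constraints with right-hand sides in $\{-1,1\}$, the dependence on the parameter is only $(2w_-)^k$~\cite{BGMM}.
We do not know whether time $f(k)\cdot(\rho+2)^{\Oh(k)}\cdot N^{\Oh(1)}$ is possible in general.
A polynomial compression for $k+\rho$ is excluded, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, by the lower bound for DFAS~\cite{KK,Kundu}.

Finally, the hard instances of pathwidth $6$ in~\cite{BGMM} have a single positive right-hand side, whereas those of Theorem~\ref{thm:np} have many.
We have not determined the smallest pathwidth at which the problem is $\mathsf{NP}$-hard for $w_+=1$.

\end{document}
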